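\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\partial_\infty\Omega}
\newcommand{\eps}{\varepsilon}

\title{Martin boundary of a space-time Brownian motion\\ killed at the boundary of an arbitrary moving convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

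\begin{abstract}
We consider a Brownian motion in $\R^d$ killed when it leaves a convex set which depends on time, with no assumption of regularity, symmetry or growth. We prove that the Martin boundary at infinity is minimal and consists exactly of the log-concave harmonic functions. On the line we determine it for every pair of moving boundaries $\phi_-<\phi_+$: it is an interval with endpoints $\limsup\phi_-(t)/t$ and $\liminf\phi_+(t)/t$ when the first number is smaller than the second, and it has at most one point otherwise. In every dimension we determine it for every convex space-time domain: it is the set of velocities $v$ such that $(1,v)$ is a recession direction. Both results contain Franceschi's theorem on the cone $\{0<x<t\}$. An example shows that for $d\geqslant2$ the limit shape of the moving set does not determine the boundary in general. The proofs combine time inversion, a coupling by reflection and Gaussian concentration.
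\end{abstract}

\section{Introduction}

\paragraph{Main process and overview of the results}

Let $d\geqslant1$ and let $\Omega$ be an open subset of $\R\times\R^d$, with sections $\Omega_t:=\{x:(t,x)\in\Omega\}$. Our only standing assumption is that, for some $t_*\in[-\infty,\infty)$,
\begin{equation}\label{eq:standing}
\Omega_t\text{ is empty for }t\leqslant t_*,\qquad \Omega_t\text{ is nonempty and convex for }t>t_*.
\end{equation}
After a translation we may assume that $o:=(0,0)\in\Omega$. Under $\PP_{s,x}$, let $X$ be a standard Brownian motion started from $x$ at time $s$. The space-time process $(t,X_t)$ is killed at
$$\tau:=\inf\{t\geqslant s:(t,X_t)\notin\Omega\}.$$
Its Green's function is the transition kernel $p(s,x;t,y)\dd y:=\PP_{s,x}(X_t\in\mathrm{d}y,\ \tau>t)$. A measurable function $h:\Omega\to[0,\infty)$ is \emph{harmonic} if
\begin{equation}\label{eq:harm}
h(s,x)=\int_{\Omega_t}p(s,x;t,y)h(t,y)\dd y\qquad\text{for all }(s,x)\in\Omega\text{ and }t>s.
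\end{equation}
It is \emph{minimal} if every harmonic function below it is one of its multiples. For $z=(T,y)\in\Omega$ with $T>0$, the Martin kernel is
$$k_z(s,x):=\frac{p(s,x;z)}{p(o;z)}.$$
The \emph{Martin boundary at infinity} $\bd$ is the set of functions $h:\Omega\to(0,\infty)$ which are pointwise limits of kernels $k_{z_n}$ with $T_n\to\infty$. It carries the topology of locally uniform convergence. A constant drift $\gamma$ only multiplies harmonic functions and Martin kernels by $e^{-\gamma\cdot x+|\gamma|^2s/2}$, so we take $\gamma=0$.

Franceschi \cite{Fra} proved that, for $d=1$ and the cone $\{0<x<t\}$, the Martin boundary is minimal and homeomorphic to the segment of directions of the cone. The analogue of this segment for a general $\Omega$ is the closed convex set
\begin{equation}\label{eq:K}
K:=\{v\in\R^d:\operatorname{dist}(tv,\Omega_t)=o(t)\text{ as }t\to\infty\}.
\end{equation}
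We obtain the following results.
\begin{itemize}
\item Under \eqref{eq:standing} alone, the boundary is minimal and consists of the normalized harmonic functions which are log-concave in space. It is a disjoint union of isometric copies of closed convex subsets of $\R^d$. If $\liminf\operatorname{diam}(\Omega_t)/t$ is finite it is a single compact convex set, and if this limit is zero it is a point (Theorem~\ref{thm:general}).
\item For $d=1$ we determine the boundary of \emph{every} domain between two moving boundaries, together with all the sequences along which the Martin kernel converges (Theorem~\ref{thm:line}).
\item For every $d$ and \emph{every} convex $\Omega$, the boundary is homeomorphic to $K$, and $k_{z_n}$ converges to the point $v$ if and only if $y_n/T_n\to v$ (Theorem~\ref{thm:convex}). The set $K$ may be unbounded or have empty interior.
\item The boundary is also $K$ when $K$ has an interior point and $\liminf\operatorname{diam}(\Omega_t)/t<\infty$ (Corollary~\ref{cor:interior}). In interior directions we give the asymptotics of the Green's function (Proposition~\ref{prop:green}).
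\end{itemize}
One might expect the boundary to be $K$ whenever $\Omega_t/t$ converges to a compact set $K$. By Theorem~\ref{thm:line} this is true for $d=1$. We show that it is false for $d=2$ (Proposition~\ref{prop:counter}).

\paragraph{Proof strategy and structure of the article}

No formula for $p$ is available, and we work with the conditioned processes instead. Section~\ref{sec:prelim} shows that they stay within a distance of order $\sqrt t$ of their mean. In Section~\ref{sec:coupling}, time inversion turns them into diffusions with a contracting drift, and a coupling shows that two of them are close as soon as their means differ by $o(t)$. Section~\ref{sec:martin} deduces the general description of the boundary. It then remains to find which mean trajectories occur. This is done on the line in Section~\ref{sec:line}, by a Cameron--Martin shift, and for convex domains in Section~\ref{sec:convex}, by monotonicity in time. Section~\ref{sec:counter} contains the counterexample.

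\paragraph{Related literature}

The closest work is \cite{Fra}, which relies on a kernel functional equation, the steepest descent method and a compensation approach. Explicit formulas for two straight boundaries go back to Anderson \cite{And}, and Defosseux \cite{Def} treats affine Weyl chambers. For the whole space, the minimal harmonic functions are the exponentials, by a theorem of Widder \cite{Wid}; see also Lin and Zhang \cite{LZ}. The time inversion that we use is the Appell transformation of \cite{Wid}. It maps cones to cylinders, for which integral representations of positive solutions are known, see \cite{Mur,HC}. For cones over bounded smooth domains our result should therefore not be regarded as new.

Few curved boundaries seem to have been treated. Nishio and Suzuki \cite{NS} study the existence and uniqueness of kernel functions at infinity when the sections dilate as a power of time. Brownian motion conditioned to stay between two curves appears in the work of Bass and Burdzy on slow points \cite{BB}. Basu Roy Chowdhury, Caputo and Ganguly \cite[Theorem 1.3]{BCG} classify the extremal Gibbs measures of a two-sided Brownian path above a parabola by their asymptotic slopes. An infinite slope corresponds there to the Ferrari--Spohn diffusion \cite{FS}, and the infinite endpoints in Theorem~\ref{thm:line} are of the same nature. For domains which do not move, the parabolic Martin boundary is studied by Burdzy and Salisbury \cite{BS}, and is related to ratio limit theorems by Pinchover \cite{Pin}.

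Our tools are classical: log-concavity \cite{Pre,Bor,BL}, the coupling by reflection of Lindvall and Rogers \cite{LR}, and the reverse martingale approach to integral representations \cite{Dyn}. The idea that, for a convex interaction, a coupling identifies a Gibbs measure from its slope is familiar for gradient fields, see Funaki and Spohn \cite{FuS}.

\section{Analytical preliminaries}\label{sec:prelim}

\paragraph{Transition kernel and log-concavity}

Let $g_t(x):=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. For $s<t$, let $q(s,x;t,y)$ be the probability that the graph of the Brownian bridge from $(s,x)$ to $(t,y)$ lies in $\Omega$. We use the version
$$p(s,x;t,y)=g_{t-s}(y-x)\,q(s,x;t,y),$$
which satisfies the Chapman--Kolmogorov equation everywhere. Inside $\Omega$ it solves $(\partial_s+\frac12\Delta_x)p=0$ and $(\partial_t-\frac12\Delta_y)p=0$, and harmonic functions solve the first of these equations \cite{Doob}.

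We need the parabolic Harnack inequality \cite{Mos} in the following form. For $r>0$ there is $\kappa=\kappa(d,r)>0$ such that every nonnegative solution of $(\partial_t+\frac12\Delta)f=0$ in $(t-\frac12,t+\frac32)\times B(0,r)$ satisfies
\begin{equation}\label{eq:harnack}
f(t,x)\geqslant\kappa f(t+1,0)\qquad\text{for }|x|\leqslant r/2.
\end{equation}
By Harnack's inequality and interior estimates, a sequence of nonnegative solutions which converges pointwise to a finite limit converges locally uniformly.

\begin{lemma}[Positivity and log-concavity]\label{lem:logconc}
For $s<t$, the functions $q(s,\cdot\,;t,\cdot)$ and $p(s,\cdot\,;t,\cdot)$ are positive and jointly log-concave on $\Omega_s\times\Omega_t$.
\end{lemma}
\begin{proof}
The continuous paths on $[s,t]$ with graph in $\Omega$ form an open convex set. It contains a path from $(s,x)$ to $(t,y)$: each point of $\Omega$ lies on a short constant path in $\Omega$, and such paths can be glued by a partition of unity because the sections are convex. Since the bridge has full support, $q>0$. The bridge is the sum of a linear function of $(x,y)$ and of a bridge from $0$ to $0$. The law of the latter is Gaussian, hence log-concave \cite{Bor}, and so $q$ is log-concave. The same follows for $p$.
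\end{proof}

In particular a harmonic function is either zero or everywhere positive.

\begin{remark}[Dirichlet condition]
If $\Omega\cap([s,t]\times\R^d)$ is bounded for all $t_*<s<t$, optional stopping shows that every positive solution of $(\partial_t+\frac12\Delta)h=0$ which vanishes continuously on $\partial\Omega\cap\{t>t_*\}$ satisfies \eqref{eq:harm}. Conversely, a harmonic function which is log-concave in space is at most $Ce^{C|y|}$ at a given time $t$. By \eqref{eq:harm} and the Cauchy--Schwarz inequality, it tends to zero at every earlier boundary point where $\PP_{s,x}(\tau>t)$ does. Definition \eqref{eq:harm} has the advantage of requiring no regularity of $\partial\Omega$.
\end{remark}

\paragraph{Conditioned processes}

Let $\cH$ be the set of harmonic functions with $h(o)=1$. Let $\cL$ be the set of $h\in\cH$ such that $h(t,\cdot)$ is log-concave for all $t$, and let $\cM$ be the set of Martin kernels. The \emph{horizon} of $f$ is $T_f:=\infty$ if $f\in\cH$, and $T_f:=T$ if $f=k_{(T,y)}$. With $\cF_t:=\sigma(X_r,\,0\leqslant r\leqslant t)$, Doob's transform $\PP^f$ is defined by
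$$\mathrm{d}\PP^f=f(t,X_t)\one_{\tau>t}\dd\PP_o\quad\text{on }\cF_t,\qquad 0<t<T_f.$$
For $f=k_z$ it is the law of the Brownian bridge from $o$ to $z$ conditioned to stay in $\Omega$, and we write $z$ instead of $k_z$ in indices. For every finite $T\in(0,T_f]$,
\begin{equation}\label{eq:gibbs}
\text{under }\PP^f,\text{ given }(X_r)_{r\geqslant T},\text{ the law of }(X_r)_{r\leqslant T}\text{ is }\PP^{(T,X_T)}.
\end{equation}
By \eqref{eq:harm}, a function $h\in\cH$ is determined by $\PP^h$. We set $\|P-P'\|_t:=\sup_{A\in\cF_t}|P(A)-P'(A)|$. For $f\in\cM\cup\cL$ we define the mean position and the mean velocity
$$m_f(t):=\EE^f[X_t],\qquad w_f(t):=m_f(t)/t.$$

\paragraph{Concentration around the mean}

\begin{lemma}[Concentration]\label{lem:conc}
Let $f\in\cM\cup\cL$. The function $m_f$ is continuous and $m_f(t)\in\Omega_t$. For finite $t\in(0,T_f]$, $x\in\R^d$ and $r>0$,
\begin{gather}
\EE^f|X_t-m_f(t)|^2\leqslant dt,\qquad \EE^f\sup_{s\leqslant t}|X_s-m_f(s)|^4\leqslant C_d\,t^2,\label{eq:var}\\
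|m_f(t)-x|\leqslant r+\sqrt{-2t\log\PP^f(|X_t-x|\leqslant r)}.\label{eq:tail}
\end{gather}
If $f\in\cL$, then $X_t-m_f(t)=o(t)$ almost surely under $\PP^f$.
\end{lemma}
\begin{proof}
For $0<s<t<T_f$, the density of $X_t-X_s$ at $\eta$ is
$$g_{t-s}(\eta)\int p(o;s,x)\,q(s,x;t,x+\eta)\,f(t,x+\eta)\dd x.$$
The integral is log-concave in $\eta$, by Lemma~\ref{lem:logconc} and Pr\'ekopa's theorem on marginals \cite{Pre}. For $s=0$ it is replaced by $q(o;t,\eta)f(t,\eta)$, which is also log-concave. The Brascamp--Lieb inequality \cite{BL} states that a probability density equal to $g_\delta$ times a log-concave function has covariance at most $\delta I$. This class of densities is stable under exponential tilting, so the Hessian of the logarithm of the Laplace transform is at most $\delta I$ everywhere. With $\bar X:=X-m_f$ we get
$$\EE^f e^{\theta\cdot(\bar X_t-\bar X_s)}\leqslant e^{|\theta|^2(t-s)/2},\qquad\theta\in\R^d.$$
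This gives the variance bound, and \eqref{eq:tail} by Chernoff's inequality. Both are trivial at $t=T_f$.

The paths are continuous and the variances are locally bounded. Hence $m_f$ is locally bounded, $X_t$ is locally bounded in $L^2$, and $m_f$ is continuous. The mean of a probability measure on an open convex set belongs to that set. Finally, $\EE^f|\bar X_t-\bar X_s|^4\leqslant C(t-s)^2$, so Kolmogorov's criterion \cite[Theorem I.2.1]{RY} and scaling give the second bound in \eqref{eq:var}. The Borel--Cantelli lemma along $t=2^n$ gives the last assertion.
\end{proof}

\section{Comparison via time inversion and coupling}\label{sec:coupling}

\subsection{Dependence on the endpoint}

\begin{proposition}[Coupling of conditioned bridges]\label{prop:coupling}
Let $T>0$, $z=(T,y)\in\Omega$ and $z'=(T,y')\in\Omega$. Then
$$|w_z(t)-w_{z'}(t)|\leqslant\frac{|y-y'|}{T}\quad(0<t\leqslant T),\qquad
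\|\PP^z-\PP^{z'}\|_t\leqslant\sqrt t\,\frac{|y-y'|}{T}\quad(0<t\leqslant T/2).$$
If $d=1$ and $y\leqslant y'$, then $w_z\leqslant w_{z'}$.
\end{proposition}
\begin{proof}
Set $\xi_u:=uX_{1/u}$ for $u\geqslant u_0:=1/T$. If $X$ is a free bridge from $o$ to $(T,y)$, then $\xi$ is a Brownian motion started from $y/T$ at time $u_0$. The graph of $X$ lies in $\Omega$ if and only if the graph of $\xi$ lies in
$$\Omega^*:=\{(u,\xi):u>0,\ (1/u,\xi/u)\in\Omega\}.$$
The probability of staying forever in $\Omega^*$, starting from $(u,\xi)$, is $S(u,\xi):=q(o;1/u,\xi/u)$. This function is positive, smooth and space-time harmonic in $\Omega^*$. Under $\PP^z$ the process $\xi$ is the corresponding Doob transform, so it solves
\begin{equation}\label{eq:sde}
\mathrm{d}\xi_u=\mathrm{d}W_u+\nabla\log S(u,\xi_u)\dd u.
\end{equation}
The drift is smooth in $\Omega^*$. Solutions are therefore unique, have the law of this Doob transform, and neither explode nor leave $\Omega^*$.

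Let $\xi$ and $\xi'$ solve \eqref{eq:sde} from $y/T$ and $y'/T$. Until their meeting time $\sigma$, we drive $\xi$ by $\mathrm{d}W$ and $\xi'$ by $(I-2ee^{\top})\mathrm{d}W$, where $e:=(\xi-\xi')/|\xi-\xi'|$. After $\sigma$ we set $\xi'=\xi$. The system has locally Lipschitz coefficients off the diagonal, and both noises are Brownian motions, so this defines a coupling of $\PP^z$ and $\PP^{z'}$.

Let $R:=|\xi-\xi'|$, and let $\beta:=\int_{u_0}^{\cdot}e\cdot\mathrm{d}W$, a real Brownian motion stopped at $\sigma$. The noise of $\xi-\xi'$ is radial, so before $\sigma$ It\^o's formula gives
$$\mathrm{d}R_u=2\dd\beta_u+e\cdot\big(\nabla\log S(u,\xi_u)-\nabla\log S(u,\xi'_u)\big)\dd u.$$
The last term is nonpositive, because $\log S(u,\cdot)$ is concave by Lemma~\ref{lem:logconc}. Hence $0\leqslant R_u\leqslant R_{u_0}+2\beta_{u\wedge\sigma}$. Taking expectations at $u=1/t$ proves the first inequality. Moreover $\sigma$ occurs no later than the time at which $\beta$ reaches $-R_{u_0}/2$. For $t\leqslant T/2$ the reflection principle gives
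$$\PP(\sigma>1/t)\leqslant\frac{R_{u_0}}{\sqrt{2\pi(1/t-1/T)}}\leqslant\sqrt t\,R_{u_0}.$$
On $\{\sigma\leqslant1/t\}$ the two original paths agree on $[0,t]$, which proves the second inequality. For $d=1$ the coupling preserves the order.
\end{proof}

\begin{corollary}[Comparison]\label{cor:comp}
Let $f,f'\in\cM\cup\cL$, let $T\leqslant T_f\wedge T_{f'}$ be positive and finite, and set $\delta:=|w_f(T)-w_{f'}(T)|+2\sqrt{d/T}$. Then
\begin{equation}\label{eq:comp}
|w_f(t)-w_{f'}(t)|\leqslant\delta\quad(0<t\leqslant T),\qquad\|\PP^f-\PP^{f'}\|_t\leqslant\sqrt t\,\delta\quad(0<t\leqslant T/2).
\end{equation}
If $d=1$, then for $0<t\leqslant T$,
\begin{equation}\label{eq:onesided}
w_f(t)-w_{f'}(t)\leqslant\big(w_f(T)-w_{f'}(T)\big)^++2/\sqrt T.
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{eq:gibbs}, it suffices to integrate Proposition~\ref{prop:coupling} with respect to the laws of $X_T$ under $\PP^f$ and $\PP^{f'}$, and to use \eqref{eq:var}.
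\end{proof}

\subsection{Convergence of Martin kernels}

\begin{proposition}[Convergence and compactness]\label{prop:conv}
Let $f_n\in\cM\cup\cL$ with $T_{f_n}\to\infty$.
\begin{enumerate}
\item[(a)] If $f_n$ converges pointwise to $h:\Omega\to(0,\infty)$, then $h\in\cL$. Moreover $\|\PP^{f_n}-\PP^h\|_t\to0$ and $w_{f_n}(t)\to w_h(t)$ for all $t>0$.
\item[(b)] If $\limsup_n|w_{f_n}(t)|<\infty$ for every $t$ in an unbounded subset of $(0,\infty)$, then a subsequence converges to an element of $\cL$.
\item[(c)] If $h\in\cL$ and $\|\PP^{f_n}-\PP^h\|_t\to0$ for all $t>0$, then $f_n\to h$.
\end{enumerate}
\end{proposition}
\begin{proof}
We recall that if finite concave functions on an open convex set converge to a finite limit on a dense subset, then they converge locally uniformly \cite[Theorem 10.8]{Roc}. Their supergradients at a fixed point are then bounded. So if $f_n(t,\cdot)$ has a positive finite limit on a dense subset of $\Omega_t$, then for $n$ large
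\begin{equation}\label{eq:dom}
f_n(t,y)\leqslant Ce^{C|y|},\qquad y\in\Omega_t,
\end{equation}
with $C$ independent of $n$.

(a) Each $f_n$ satisfies \eqref{eq:harm} for $t<T_{f_n}$. Since $p\leqslant g$, all the assertions follow from \eqref{eq:dom} and dominated convergence.

(b) Choose times $t_j$ in the given set with $t_{j+1}\geqslant2t_j$. By \eqref{eq:var} the laws of $X_{t_j}$ under $\PP^{f_n}$ are tight. After extraction they converge weakly for every $j$, hence in the bounded Lipschitz metric. By Proposition~\ref{prop:coupling}, the functions $y\mapsto\PP^{(t_{j+1},y)}(A)$, $A\in\cF_{t_j}$, are uniformly bounded and uniformly Lipschitz, and they extend to $\R^d$ with the same bounds. By \eqref{eq:gibbs}, the sequence $\PP^{f_n}$ is therefore Cauchy for $\|\cdot\|_{t_j}$.

It follows that $f_n(t_j,\cdot)$ converges in $L^1(p(o;t_j,y)\dd y)$ to a function $F_j$ of integral $1$. After a further extraction, the convergence holds almost everywhere for every $j$. By Fatou's lemma,
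$$F_j(x)\geqslant\int p(t_j,x;t_{j+1},y)F_{j+1}(y)\dd y>0\qquad\text{for almost every }x\in\Omega_{t_j}.$$
Thus \eqref{eq:dom} holds at time $t_j$. By dominated convergence, $f_n(s,x)$ has a positive finite limit whenever $s<t_j$. We conclude by (a).

(c) Tightness and \eqref{eq:var} show that $w_{f_n}(t)$ is bounded for each $t$. By (b) and (a), every subsequence has a further subsequence converging to some $h'\in\cL$ with $\PP^{h'}=\PP^h$, that is, to $h$.
\end{proof}

\section{Martin boundary and persistence probabilities}\label{sec:martin}

\subsection{Martin boundary}

Let $h,h'\in\cL$. Letting $T\to\infty$ in \eqref{eq:comp} along a sequence which achieves the lower limit of $|w_h(T)-w_{h'}(T)|$, we see that the limit
\begin{equation}\label{eq:rho}
\rho(h,h'):=\lim_{t\to\infty}|w_h(t)-w_{h'}(t)|=\sup_{t>0}|w_h(t)-w_{h'}(t)|
\end{equation}
exists in $[0,\infty]$, and that
\begin{equation}\label{eq:tvrho}
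\|\PP^h-\PP^{h'}\|_t\leqslant\sqrt t\,\rho(h,h').
\end{equation}
So $\rho$ is a distance on $\cL$, with possibly infinite values. By Lemma~\ref{lem:conc}, it is the almost sure limit of $|X_t-X'_t|/t$ under any coupling of $\PP^h$ and $\PP^{h'}$. We call \emph{classes} the equivalence classes of the relation $\rho<\infty$.

\begin{theorem}[Martin boundary of a moving convex set]\label{thm:general}
Assume only \eqref{eq:standing}.
\begin{enumerate}
\item[(i)] The Martin boundary $\bd$, the set $\cL$ and the set of minimal elements of $\cH$ coincide. Every $h\in\cH$ can be written $h=\int_{\bd}h'\,\mu(\mathrm{d}h')$ for a unique probability measure $\mu$.
\item[(ii)] Every class is isometric to a closed convex subset of $\R^d$.
\item[(iii)] If $\ell:=\liminf_{t\to\infty}\operatorname{diam}(\Omega_t)/t<\infty$, then $\bd$ is homeomorphic to a nonempty compact convex subset of $\R^d$ of diameter at most $\ell$. If $\ell=0$, there is exactly one positive harmonic function up to a constant factor.
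\end{enumerate}
\end{theorem}
\begin{proof}
(i) Proposition~\ref{prop:conv}(a) gives $\bd\subset\cL$. Conversely, let $h\in\cL$ and $z_n:=(n,m_h(n))\in\Omega$. By \eqref{eq:comp} and Proposition~\ref{prop:conv}(c), $k_{z_n}\to h$. Hence $\bd=\cL$.

Let $h\in\cL$, and let $h'\in\cH$ satisfy $h'\leqslant Ch$. Then $\PP^{h'}\leqslant C\PP^h$, so $\EE^{h'}|X_T-m_h(T)|\leqslant C\sqrt{dT}$. By \eqref{eq:gibbs} and Proposition~\ref{prop:coupling},
$$\|\PP^{h'}-\PP^h\|_t\leqslant\sqrt t\,(C+1)\sqrt{d/T}\qquad\text{for all }T\geqslant2t.$$
Thus $h'=h$, and $h$ is minimal.

Now let $h\in\cH$ be arbitrary. Set $\mathcal G_n:=\sigma(X_r,\,r\geqslant n)$ and $\mathcal G_\infty:=\bigcap_n\mathcal G_n$. For positive integers $t$ and $R$, \eqref{eq:gibbs} and reverse martingale convergence give, $\PP^h$-almost surely,
$$\PP^{(n,X_n)}(|X_t|\leqslant R)\longrightarrow\PP^h(|X_t|\leqslant R\mid\mathcal G_\infty).$$
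The limit tends to $1$ as $R\to\infty$. By \eqref{eq:tail}, almost surely $w_{(n,X_n)}(t)$ is bounded in $n$ for every integer $t$. So Proposition~\ref{prop:conv}(b) applies to every subsequence of $k_{(n,X_n)}$.

For fixed $(s,x)$, \eqref{eq:gibbs} and the Chapman--Kolmogorov equation show that $k_{(n,X_n)}(s,x)$, $n>s\vee0$, is a reverse martingale of mean $h(s,x)$. It converges almost surely and in $L^1$. Using a countable dense set of points $(s,x)$, we conclude that $k_{(n,X_n)}$ converges almost surely to a random element $H$ of $\cL$, and that $h=\EE^h[H]$. This is the required representation.

If $h$ is minimal, then for every event $A$ the harmonic function $\EE^h[H\one_A]\leqslant h$ equals $\PP^h(A)h$. Hence $H=h$ almost surely, and $h\in\cL$. Finally, if $h=\int h'\mu(\mathrm{d}h')$, then $\PP^h=\int\PP^{h'}\mu(\mathrm{d}h')$. Since $H=h'$ under $\PP^{h'}$, the measure $\mu$ must be the law of $H$ under $\PP^h$.

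(ii) Fix $h_*$ in the class and a free ultrafilter $\mathcal U$ on $\mathbb N$. By \eqref{eq:rho}, the map $\iota(h):=\lim_{\mathcal U}(w_h(n)-w_{h_*}(n))$ is an isometry from the class into $\R^d$.

Let $(h_n)$ be a Cauchy sequence in the class. By \eqref{eq:rho} and Proposition~\ref{prop:conv}(b), a subsequence converges pointwise to some $h\in\cL$. By \eqref{eq:rho} and Proposition~\ref{prop:conv}(a), $\rho$ is lower semicontinuous for this convergence, so $\rho(h_n,h)\to0$. Hence the image of $\iota$ is closed.

Let $h,h'$ be in the class, let $\theta\in[0,1]$, and set $z_n:=(n,(1-\theta)m_h(n)+\theta m_{h'}(n))\in\Omega$. By \eqref{eq:comp}, for $t\leqslant n$,
$$|w_{z_n}(t)-w_h(t)|\leqslant\theta\rho(h,h')+2\sqrt{d/n},\qquad|w_{z_n}(t)-w_{h'}(t)|\leqslant(1-\theta)\rho(h,h')+2\sqrt{d/n}.$$
So $k_{z_n}$ has a limit point $h''\in\cL$, with $\rho(h,h'')\leqslant\theta\rho(h,h')$ and $\rho(h',h'')\leqslant(1-\theta)\rho(h,h')$. In a Euclidean space this forces $\iota(h'')=(1-\theta)\iota(h)+\theta\iota(h')$. Hence the image is convex.

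(iii) The sections are bounded at arbitrarily large times, so $\cL\neq\emptyset$ by Proposition~\ref{prop:conv}(b). Since $m_h(t)\in\Omega_t$, we have $\rho\leqslant\ell$. By (ii), $(\cL,\rho)$ is isometric to a compact convex set. The identity from $(\cL,\rho)$ to $\bd$ is continuous, by \eqref{eq:tvrho} and Proposition~\ref{prop:conv}(c), and is therefore a homeomorphism.
\end{proof}

\subsection{Asymptotic velocities and persistence}

We say that $h\in\cL$ has \emph{velocity} $v$ if $w_h(t)\to v$. By Lemma~\ref{lem:conc}, this means that $X_t/t\to v$ almost surely under $\PP^h$. Let $V\subset\R^d$ be the set of velocities of elements of $\cL$.

\begin{lemma}[Velocities]\label{lem:vel}
\begin{enumerate}
\item[(a)] We have $V\subset K$. Each $v\in V$ is the velocity of exactly one $h_v\in\cL$, and $v\mapsto h_v$ is continuous. If $T_n\to\infty$ and $y_n/T_n\to v\in V$, then $k_{(T_n,y_n)}\to h_v$.
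\item[(b)] If for every $\eps>0$ there is $h^\eps\in\cL$ with $\limsup_{t\to\infty}|w_{h^\eps}(t)-v|\leqslant\eps$, then $v\in V$. In particular $V$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The inclusion holds because $m_h(t)\in\Omega_t$. Two functions with velocities $v$ and $v'$ are at distance $|v-v'|$, which gives uniqueness. Continuity follows from \eqref{eq:tvrho}, and convergence from \eqref{eq:comp} with $T=T_n$, in both cases by Proposition~\ref{prop:conv}(c).

(b) We have $\rho(h^\eps,h^{\eps'})\leqslant\eps+\eps'$. Classes are complete, so $h^\eps$ has a limit for $\rho$ as $\eps\to0$. This limit has velocity $v$.
\end{proof}

Let $\PP^v_{s,x}$ be the law of a Brownian motion with drift $v$ started from $(s,x)$, and set
$$U_v(s,x):=e^{v\cdot x-|v|^2s/2}\,\PP^v_{s,x}(\tau=\infty).$$

\begin{proposition}[Asymptotics of Green's function]\label{prop:green}
Let $v$ be an interior point of $K$. Then $U_v>0$ on $\Omega$, and for $(s,x)\in\Omega$,
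$$p(s,x;T,y)\sim U_v(s,x)\,\frac{e^{-|y|^2/2T}}{(2\pi T)^{d/2}}\qquad\text{as }T\to\infty,\ y/T\to v.$$
Moreover $v\in V$ and $h_v=U_v/U_v(o)$.
\end{proposition}
\begin{proof}
Since $g_{T-s}(y-x)/g_T(y)\to e^{v\cdot x-|v|^2s/2}$, we must show that $q(s,x;T,y)\to\PP^v_{s,x}(\tau=\infty)>0$. Translating $\Omega$ does not change $K$, so we may take $(s,x)=o$.

The point $v$ is interior to a simplex with vertices in $K$. By convexity of the sections, there are $\eps>0$ and $t_1>0$ such that $B(tv,2\eps t)\subset\Omega_t$ for $t\geqslant t_1$. Started from a point of $B(t_1v,\eps t_1)$ at time $t_1$, a Brownian motion with drift $v$ stays in these balls forever with positive probability. With Lemma~\ref{lem:logconc}, this gives $\PP_o^v(\tau=\infty)>0$.

Let $t\geqslant t_1$ and $|y/T-v|<\eps$. By time inversion, the free bridge from $o$ to $(T,y)$ visits the complement of $\Omega$ after time $t$ with probability at most $\PP(\sup_{u\leqslant1/t}|W_u|\geqslant\eps)$. The same bound holds under $\PP^v_o$, and it tends to $0$ as $t\to\infty$. On $\cF_t$, the law of the free bridge converges in total variation to $\PP^v_o$, by Scheff\'e's lemma. This proves the asymptotics.

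It follows that $h:=U_v/U_v(o)\in\bd$. Since $\PP^h=\PP^v_o(\,\cdot\mid\tau=\infty)$, its velocity is $v$.
\end{proof}

\begin{corollary}[Domains containing an open cone]\label{cor:interior}
If $K$ has an interior point, then $V=K$ and $\{h_v:v\in K\}$ is a class. If moreover $\liminf\operatorname{diam}(\Omega_t)/t<\infty$, then $v\mapsto h_v$ is a homeomorphism from $K$ onto $\bd$.
\end{corollary}
\begin{proof}
The set $V\subset K$ is closed and contains the interior of $K$, so $V=K$. If $h$ is in the class of the $h_v$, the distances from $w_h(t)$ to $d+1$ affinely independent points of $K$ have finite limits, by \eqref{eq:rho}. So $w_h(t)$ converges. The last assertion follows from Theorem~\ref{thm:general}(iii) and its proof.
\end{proof}

\section{Two arbitrary moving boundaries on the line}\label{sec:line}

\subsection{Martin boundary}

In this section $d=1$. We write $\Omega_t=(\phi_-(t),\phi_+(t))$, where $-\infty\leqslant\phi_-<\phi_+\leqslant+\infty$. Openness of $\Omega$ only means that $\phi_-$ is upper and $\phi_+$ is lower semicontinuous. Define in $[-\infty,+\infty]$
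$$a:=\limsup_{t\to\infty}\frac{\phi_-(t)}t,\qquad b:=\liminf_{t\to\infty}\frac{\phi_+(t)}t.$$
We call the wall $\phi_\pm$ \emph{absent} if it is infinite for all large $t$, and \emph{present} otherwise. When $a<b$, let $J$ be the interval $[a,b]$, from which we remove $+\infty$ if $\phi_+$ is absent and $-\infty$ if $\phi_-$ is absent. Let $\Pi$ be the projection of $[-\infty,+\infty]$ onto $[a,b]$. Velocities may be infinite in this section.

\begin{theorem}[Martin boundary between two moving boundaries]\label{thm:line}
\begin{enumerate}
\item[(i)] Suppose $a<b$. Each $v\in J$ is the velocity of exactly one $h_v\in\cL$, and $v\mapsto h_v$ is a homeomorphism from $J$ onto $\bd$. If $T_n\to\infty$, then $k_{(T_n,y_n)}\to h_v$ if and only if $\Pi(y_n/T_n)\to v$.
\item[(ii)] Suppose $a\geqslant b$. If both walls are present, then $\cH$ has exactly one element, and $k_{(T_n,y_n)}$ converges to it whenever $T_n\to\infty$. If a wall is absent, there is no positive harmonic function.
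\end{enumerate}
\end{theorem}

For instance, the walls $\pm t^\alpha$ give a point if $\alpha<1$, the segment $[-1,1]$ if $\alpha=1$, and $[-\infty,+\infty]$ if $\alpha>1$. The walls $t^2$ and $t^3$ give a point, although their distance grows faster than linearly.

\subsection{Proof of Theorem~\ref{thm:line}}

The main step shows that a process which stays far from one wall has a velocity, however irregular the other wall is.

\begin{lemma}[Process far from a wall]\label{lem:free}
Let $h\in\cL$. If $\liminf(m_h(t)-\phi_-(t))/t>0$, then $h$ has a velocity in $(-\infty,+\infty]$. If $\liminf(\phi_+(t)-m_h(t))/t>0$, then $h$ has a velocity in $[-\infty,+\infty)$.
\end{lemma}
\begin{proof}
By symmetry it is enough to prove the first assertion. Write $m=m_h$ and $w=w_h$, and let $\eps>0$ be small. By the hypothesis and Lemma~\ref{lem:conc}, there is $s>0$ such that $m(r)-2\eps r>\phi_-(r)$ for all $r\geqslant s$, and such that for every $T>s$ the event
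$$A:=\{\tau>T\}\cap\{|X_r-m(r)|\leqslant\eps r\text{ for all }r\in[s,T]\}$$
satisfies $\PP^h(A)\geqslant1/2$. Let $s<t<T$. Let $\psi$ be the continuous function which vanishes on $[0,s]$ and at $T$, equals $\eps(t-s)$ at $t$, and is affine on $[s,t]$ and $[t,T]$. Then $0\leqslant\psi(r)\leqslant\eps r$. On $A$, the path $X-\psi$ therefore stays in $\Omega$ up to time $T$, and it has the same endpoint as $X$.

Apply the Cameron--Martin formula to $1=\EE_o[h(T,X_T)\one_{\tau>T}]$. We obtain $1\geqslant\EE^h[\one_Ae^M]$, where
$$M:=\int_0^T\psi'\dd X-\frac12\int_0^T(\psi')^2\dd r=\eps(t-s)\left[\frac{X_t-X_s}{t-s}-\frac{X_T-X_t}{T-t}-\frac\eps2\Big(1+\frac{t-s}{T-t}\Big)\right].$$
Hence $\inf_AM\leqslant\log2$, and by the definition of $A$,
$$\frac{m(t)-m(s)-\eps(t+s)}{t-s}\leqslant\frac{m(T)-m(t)+\eps(T+t)}{T-t}+\frac\eps2\Big(1+\frac{t-s}{T-t}\Big)+\frac{\log2}{\eps(t-s)}.$$
Taking the lower limit as $T\to\infty$ shows that $\liminf w>-\infty$. Letting then $t\to\infty$ gives $\limsup w\leqslant\liminf w+5\eps/2$. Since $\eps$ is arbitrarily small, $w$ converges.
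\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We begin with three observations.

\emph{Two distinct points.} Let $h\neq h'$ in $\cL$. The function $w_h-w_{h'}$ is continuous, so after exchanging $h$ and $h'$ if necessary it tends to $\rho(h,h')>0$. Since $\phi_-<m_{h'}$ and $m_h<\phi_+$, the first part of Lemma~\ref{lem:free} applies to $h$ and the second to $h'$. Thus they have velocities $v$ and $v'$, and
\begin{equation}\label{eq:two}
a\leqslant v'<v\leqslant b.
\end{equation}

\emph{An absent wall.} If $\phi_+$ is absent, Lemma~\ref{lem:free} shows that every $h\in\cL$ has a velocity in $[a,+\infty)$. A symmetric statement holds for $\phi_-$.

\emph{A present wall.} Let $f_n\in\cM\cup\cL$ with $T_{f_n}\to\infty$. If $\phi_+$ is present, then $\limsup_nw_{f_n}(t)<\infty$ for every $t>0$. To see this, choose $T\geqslant t$ with $\phi_+(T)<\infty$, fix $y\in\Omega_T$, and apply \eqref{eq:onesided} to $f_n$ and $k_{(T,y)}$. A symmetric statement holds for $\phi_-$.

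Suppose $a\geqslant b$. By \eqref{eq:two}, $\cL$ has at most one element. If both walls are present, Proposition~\ref{prop:conv}(b) applies to every sequence of Martin kernels with $T_n\to\infty$. If $\phi_+$ is absent, then $a=b=+\infty$, and $\cL$ is empty by the second observation. The case of $\phi_-$ is symmetric. With Theorem~\ref{thm:general}(i), this proves (ii).

Suppose $a<b$. By Proposition~\ref{prop:green}, $h_v$ exists for all $v\in(a,b)$. By the first two observations, every element of $\cL$ has a velocity, which belongs to $J$ and determines it. Consider a sequence $f_n$ of one of two kinds: either $f_n=k_{(T_n,y_n)}$ with $T_n\to\infty$, and we set $\alpha_n:=y_n/T_n$; or $f_n\in\cL$, and $\alpha_n$ is its velocity. Apply \eqref{eq:onesided} with $T=T_n$ in the first case and $T\to\infty$ in the second. For $v'\in(a,b)$ and $t>0$ we get
\begin{equation}\label{eq:order}
\begin{aligned}
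\alpha_n\geqslant v'\text{ for large }n&\ \Longrightarrow\ \liminf_nw_{f_n}(t)\geqslant w_{h_{v'}}(t),\\
\alpha_n\leqslant v'\text{ for large }n&\ \Longrightarrow\ \limsup_nw_{f_n}(t)\leqslant w_{h_{v'}}(t).
\end{aligned}
\end{equation}

Assume that $\Pi(\alpha_n)\to v\in J$. Then $w_{f_n}(t)$ is bounded above in $n$. This follows from \eqref{eq:order} if $v<b$, and from the third observation if $v=b$, because $b\in J$ implies that $\phi_+$ is present. Likewise it is bounded below. So Proposition~\ref{prop:conv}(b) applies to every subsequence. By \eqref{eq:order}, the velocity of any limit point is at least every $v'\in(a,v)$ and at most every $v'\in(v,b)$, so it equals $v$. Taking $f_n=h_{v_n}$ with $v_n\in(a,b)$ and $v_n\to v$ shows that $h_v$ exists for every $v\in J$. In general we obtain $f_n\to h_v$.

Conversely, assume that $f_n\to h_v$ and that $\Pi(\alpha_n)$ has a limit point $v^*\neq v$, say $v^*>v$. Choose $v'\in(v,v^*)$. Along a subsequence, \eqref{eq:order} gives $w_{h_v}\geqslant w_{h_{v'}}$, which contradicts $v<v'$.

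We have shown that $f_n\to h_v$ if and only if $\Pi(\alpha_n)\to v$. The two kinds of sequences give the convergence criterion and the homeomorphism.
\end{proof}

\section{Convex domains in any dimension}\label{sec:convex}

\subsection{Martin boundary}

Assume now that $\Omega$ is a convex subset of $\R\times\R^d$. Let $z_n=(T_n,y_n)\in\Omega$ with $T_n\to\infty$ and $y_n/T_n\to v$. For $\zeta\in\Omega$ and $s>0$, the points $\zeta+2s(z_n-\zeta)/T_n$ converge to $\zeta+2s(1,v)$, which is therefore in $\overline\Omega$. So the midpoint $\zeta+s(1,v)$ is in $\Omega$. Thus
$$K=\{v\in\R^d:\Omega+s(1,v)\subset\Omega\text{ for all }s\geqslant0\},$$
and $K$ contains all finite limit points of sequences $y_n/T_n$ as above.

\begin{theorem}[Martin boundary of a convex domain]\label{thm:convex}
Let $\Omega$ be convex. Then $V=K$, and $v\mapsto h_v$ is a homeomorphism from $K$ onto $\bd$. If $T_n\to\infty$, then $k_{(T_n,y_n)}\to h_v$ if and only if $y_n/T_n\to v$. Every positive harmonic function is equal to $\int_Kh_v\,\mu(\mathrm{d}v)$ for a unique finite measure $\mu$. In particular there is none if $K$ is empty.
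\end{theorem}

\subsection{Proof of Theorem~\ref{thm:convex}}

When $K$ has empty interior, Proposition~\ref{prop:green} gives nothing, and survival with drift $v$ may have probability zero for every $v$. The first lemma constructs $h_v$ by choosing suitable horizons. The second one excludes infinite velocities. We fix $r>0$ with $B(0,r)\subset\Omega_0$.

\begin{lemma}[Recession directions are velocities]\label{lem:recession}
If $\Omega+s(1,v)\subset\Omega$ for all $s\geqslant0$, then $v\in V$.
\end{lemma}
\begin{proof}
The map $(t,x)\mapsto(t,x-tv)$ sends Brownian bridges to Brownian bridges and shifts velocities by $-v$. So we may assume that $v=0$, and the sections increase with time. Let $Z(t):=p(o;t,0)$. This function is positive, continuous and bounded on $[1,\infty)$.

Let $2\leqslant t\leqslant T-2$ and $|x|\leqslant r/2$. Inequality \eqref{eq:harnack}, its time reversal, and the monotonicity of the sections give
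$$p(o;t,x)\geqslant\kappa Z(t-1),\qquad p(t,x;T,0)\geqslant\kappa\,p(t+1,0;T,0)\geqslant\kappa Z(T-t-1).$$
Integrating in $x$, we find $c>0$ such that
\begin{equation}\label{eq:Z}
1\geqslant\PP^{(T,0)}(|X_t|\leqslant r)\geqslant c\,\frac{Z(t-1)Z(T-t-1)}{Z(T)}.
\end{equation}
Hence $t\mapsto\log(cZ(t-2))$ is superadditive on $[3,\infty)$. By Fekete's lemma, $Z(t)=e^{-\lambda t+o(t)}$ for some $\lambda\in[0,\infty)$.

Let $\eps>0$. The positive continuous function $e^{(\lambda-\eps)t}Z(t)$ tends to $0$. So there are times $T_n\to\infty$ such that its minimum over $[1,T_n]$ is attained at $T_n$. For these times,
$$Z(T_n-t-1)\geqslant e^{(\lambda-\eps)(t+1)}Z(T_n),\qquad2\leqslant t\leqslant T_n-2.$$
By \eqref{eq:Z}, there is $t_\eps$, independent of $n$, such that $\PP^{(T_n,0)}(|X_t|\leqslant r)\geqslant e^{-2\eps t}$ for $t_\eps\leqslant t\leqslant T_n-2$. For such $t$, \eqref{eq:tail} gives
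$$|w_{(T_n,0)}(t)|\leqslant r/t+2\sqrt\eps.$$
By Proposition~\ref{prop:conv}, the kernels $k_{(T_n,0)}$ have a limit point $h\in\cL$, and $\limsup|w_h(t)|\leqslant2\sqrt\eps$. Lemma~\ref{lem:vel}(b) concludes the proof.
\end{proof}

\begin{lemma}[Bridges are almost straight]\label{lem:straight}
Let $\Omega$ be convex. There is $C=C(d,r)$ such that $|w_z(t)-y/T|\leqslant C$ for all $z=(T,y)\in\Omega$ and $1\leqslant t\leqslant T/2$.
\end{lemma}
\begin{proof}
Write the free bridge from $o$ to $z$ as
$$X_t=\frac tT\,y+\Big(1-\frac tT\Big)W_\theta,\qquad\theta=\frac{tT}{T-t},$$
where $W$ is a standard Brownian motion. Let $E_\theta$ be the set of $x\in\R^d$ such that the segment from $(0,x)$ to $z$ is in $\Omega$ at time $t$. The bridge stays in $\Omega$ if and only if $W_\theta\in E_\theta$ for all $\theta\geqslant0$. Since $\Omega$ is convex and contains $z$, the sets $E_\theta$ increase with $\theta$. They contain $E_0=\Omega_0\supset B(0,r)$.

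Let $F(\theta,x)$ be the probability that a Brownian motion started from $(\theta,x)$ stays in these sets forever. Then $F(0,0)=q(o;z)$, the function $F$ is nondecreasing in $\theta$, and it solves $(\partial_\theta+\frac12\Delta)F=0$ in $(0,\infty)\times B(0,r)$. By \eqref{eq:harnack},
$$F(\theta,x)\geqslant\kappa F(\theta+1,0)\geqslant\kappa F(0,0)\qquad\text{for }\theta\geqslant1,\ |x|\leqslant r/2.$$
If $1\leqslant t\leqslant T/2$, then $1\leqslant\theta\leqslant2t$. The Markov property at time $\theta$ gives
$$\PP^z\big(|X_t-ty/T|\leqslant r\big)\geqslant\kappa\,\PP\Big(\sup_{u\leqslant2t}|W_u|<r/2\Big)\geqslant e^{-C't},$$
where $C'$ depends only on $d$ and $r$. We conclude by \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Lemmas~\ref{lem:recession} and~\ref{lem:vel}, $V=K$, the map $v\mapsto h_v$ is continuous and injective, and $y_n/T_n\to v$ implies $k_{(T_n,y_n)}\to h_v$.

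Suppose that $k_{(T_n,y_n)}\to h\in\bd$. Then $w_{(T_n,y_n)}(1)$ converges, so $y_n/T_n$ is bounded by Lemma~\ref{lem:straight}. Each of its limit points $v$ belongs to $K$ and satisfies $h=h_v$. Hence $v\mapsto h_v$ is onto, and $y_n/T_n$ converges.

Letting $T\to\infty$ in Lemma~\ref{lem:straight} with $y=Tv$ gives $|w_{h_v}(1)-v|\leqslant C$. So if $h_{v_n}\to h_v$, the sequence $v_n$ is bounded, and $v$ is its only limit point. Thus the inverse map is continuous. The representation is that of Theorem~\ref{thm:general}(i).
\end{proof}

\subsection{Cones and cylinders}

Let $D\subset\R^d$ be any nonempty open convex set, bounded or not, and let $p^D_t$ be the transition kernel of Brownian motion killed outside $D$.

\begin{remark}[Cones]
For the cone $\{(t,x):t>0,\ x\in tD\}$, normalized at any of its points, we have $K=\overline D$. Under $\PP^v_{s,x}$, the process $uX_{1/u}$ is a Brownian bridge from $(0,v)$ to $(1/s,x/s)$. So for $v\in D$,
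$$U_v(s,x)=(2\pi/s)^{d/2}\,e^{|x|^2/2s}\,p^D_{1/s}(v,x/s).$$
For $v\in\partial D$, the function $h_v$ is the limit of the normalized functions $U_{v'}$ as $v'\to v$. When $D=(0,1)$, the method of images gives
$$U_v(s,x)=\sum_{n\in\mathbb Z}\Big(e^{(2n+v)x-(2n+v)^2s/2}-e^{(2n-v)x-(2n-v)^2s/2}\Big).$$
Up to the factor due to the drift, these are the series of \cite{Fra}, with $v=\sin\alpha/(\cos\alpha+\sin\alpha)$ in the notation of that paper.
\end{remark}

\begin{corollary}[Cylinders and ratio limits]
Let $0\in D$ and $\Omega=\R\times D$. The boundary $\bd$ is homeomorphic to the recession cone of $D$, and each $h_v$ has the form $e^{c(v)t}\Phi_v(x)$. For all $x,y\in D$,
$$\lim_{T\to\infty}\frac{p^D_T(x,y)}{p^D_T(0,0)}=\Phi_0(x)\Phi_0(y).$$
\end{corollary}
\begin{proof}
Here $K$ is the recession cone of $D$. Passing to the limit in $k_{(T,y)}(t+s,x)=k_{(T,y)}(s,0)\,k_{(T-s,y)}(t,x)$ gives $h_v(t+s,x)=h_v(s,0)h_v(t,x)$, hence the product form. By symmetry of $p^D_T$, the ratio equals $k_{(T,y)}(0,x)\,k_{(T,0)}(0,y)$, and both kernels converge to $h_0$.
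\end{proof}

The existence of this limit is the strong ratio limit property conjectured by Davies, see \cite{Pin}. It thus holds in every convex domain.

\section{The limit shape does not determine the boundary}\label{sec:counter}

Let $d=2$ and consider, for $t>-1$, the sections
$$\Omega'_t:=\{|x_1|<1+t,\ |x_2|<1\},\qquad\Omega_t:=\Big\{\frac{|x_1|}{1+t}+|x_2|<1\Big\}.$$
Both $\Omega'_t/t$ and $\Omega_t/t$ converge in Hausdorff distance to $K=[-1,1]\times\{0\}$. The domain $\Omega'$ is convex, so its boundary is the segment $K$.

\begin{proposition}[Collapse of the boundary]\label{prop:counter}
The boundary $\bd$ is a single point.
\end{proposition}
\begin{proof}
We use the classical small deviation estimate \cite{Mog}. If $\beta$ is a real Brownian bridge from $0$ to $0$ on $[0,T]$, and $\chi$ is positive and continuous on $[0,1]$, then
\begin{equation}\label{eq:mog}
\lim_{T\to\infty}\frac1T\log\PP\big(|\beta_t|<\chi(t/T)\text{ for all }t\leqslant T\big)=-\frac{\pi^2}8\int_0^1\frac{\mathrm{d}u}{\chi(u)^2}.
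\end{equation}
(For a step function this follows from the Markov property and the Fourier series of the kernel in an interval. The general case follows by monotonicity.)

By symmetry $w_{(T,0)}=0$, so there is $h_0\in\cL$ with $w_{h_0}=0$. Suppose that $\cL$ has another element. By Theorem~\ref{thm:general}, $\cL$ is a single class, isometric to a convex set, so there is $h\in\cL$ with $v:=\rho(h,h_0)\in(0,1)$. Then $|w_h|\to v$, the second coordinate of $w_h$ tends to $0$, and $w_h$ is continuous. By symmetry we may assume that $h$ has velocity $(v,0)$.

Let $z:=(T,(vT,0))$. By \eqref{eq:comp}, $\sup_{t\leqslant T}|m_z(t)-(vt,0)|=o(T)$. By \eqref{eq:var}, for every $\delta>0$,
\begin{equation}\label{eq:Adelta}
\PP^z(A_\delta)\to1,\qquad\text{where }A_\delta:=\Big\{\sup_{t\leqslant T}|X^1_t-vt|\leqslant\delta T\Big\}.
\end{equation}
We now estimate this probability directly. The two coordinates of the free bridge from $o$ to $z$ are independent. For $T\geqslant1/\delta$, on $A_\delta\cap\{\tau>T\}$ we have $|X^2_t|<\chi_\delta(t/T)$, where $\chi_\delta(u):=\min(1,1-v+2\delta/u)$. By \eqref{eq:mog},
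$$q(o;z)\,\PP^z(A_\delta)\leqslant e^{-TI_\delta+o(T)},\qquad\lim_{\delta\to0}I_\delta=\frac{\pi^2}{8(1-v)^2}.$$

For a lower bound on $q(o;z)$, let $0<\eta<v$ and $0<\delta<1-v$, and consider the event
$$\big\{|X^1_t-vt+\eta t(1-t/T)|\leqslant\delta(1+t)\text{ for all }t\leqslant T\big\}.$$
By the Cameron--Martin formula and Jensen's inequality, its probability under the free bridge is at least $e^{-\eta^2T/6}\,\PP(|\beta_t|\leqslant\delta(1+t),\ t\leqslant T)$. By Anderson's inequality \cite{And55}, the last factor is at least $\PP(|W_t|\leqslant\delta(1+t),\ t\geqslant0)>0$. On this event, the path survives as soon as $|X^2_t|<1-v+\eta(1-t/T)-\delta$ for all $t\leqslant T$. By \eqref{eq:mog},
$$q(o;z)\geqslant e^{-TI'_\delta+o(T)},\qquad\lim_{\delta\to0}I'_\delta=\frac{\eta^2}6+\frac{\pi^2}{8(1-v)(1-v+\eta)}.$$
Choosing first $\eta$ and then $\delta$ small, we get $I'_\delta<I_\delta$. Hence $\PP^z(A_\delta)\to0$, which contradicts \eqref{eq:Adelta}.
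\end{proof}

\begin{remark}[Role of convexity]
The convexity of the sections cannot be dropped from Theorem~\ref{thm:general}. If the half-line $\{t\geqslant1,\ x=0\}$ is removed from the strip $\R\times(-1,1)$, each of the two channels carries its own harmonic function, although $\ell=0$.
\end{remark}

The Martin boundary at infinity is thus completely determined for $d=1$ and for convex $\Omega$. For $d\geqslant2$ and a general moving convex set, Theorem~\ref{thm:general} gives its structure, but we identify the classes only in the setting of Corollary~\ref{cor:interior}. Proposition~\ref{prop:counter} shows that a general formula would have to involve the geometry of the sections below the linear scale.

\end{document}
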